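\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CA}{\mathcal A}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Relative arc graphs are unbounded and hyperbolic: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aramayona, Fossas and Parlier showed that the arc graph of an infinite-type
surface, relative to finitely many isolated punctures, is connected, unbounded
and $7$-hyperbolic. We give a short self-contained proof, which also lowers the
constant to $6$. Hyperbolicity comes from a single inequality satisfied by all
paths in the graph, and unboundedness from an induction with Dehn twists.
\end{abstract}

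\maketitle

\section{Introduction}

The curve graph and the arc graph of a finite-type surface are hyperbolic, by
theorems of Masur--Minsky \cite{MM} and Masur--Schleimer \cite{MS}. On a surface
of infinite type the same definitions often give bounded graphs. Bavard
\cite{Bavard} obtained an unbounded hyperbolic graph for the plane minus a Cantor
set, by requiring arcs to start at the isolated puncture, and
Aramayona--Fossas--Parlier \cite{AFP} did the same for every infinite-type
surface that has such a puncture. The purpose of this note is to prove their
theorem directly from the basic facts about geodesics on surfaces.

\subsection{Arc graphs}
Let $P$ be a finite set of isolated punctures of a surface $\Sigma$. The graph
$\CA(\Sigma,P)$ has a vertex for each isotopy class of nontrivial simple arcs
with both ends in $P$, and an edge for each pair of classes with disjoint
representatives. We will show:

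\begin{theorem}\label{thm:main}
Let $\Sigma$ be a connected orientable surface of infinite type without boundary,
and let $P$ be a non-empty finite set of isolated punctures. Then
$\CA(\Sigma,P)$ is connected, has infinite diameter, and is $6$-hyperbolic.
\end{theorem}

\begin{remark}
With $7$ in place of $6$, this is \cite[Theorem 1.1]{AFP}. The second theorem of
that paper, on subgraphs of the curve graph, is not treated here.
\end{remark}

The proof in \cite{AFP} passes to finite-type subsurfaces, and then quotes two
properties of their arc graphs: $7$-hyperbolicity, adapted from
Hensel--Przytycki--Webb \cite{HPW}, and infinite diameter. We use neither, and we
need no subsurface projections.

\medskip
\noindent{\em Hyperbolicity.}
The closest earlier argument is that of \cite{HPW}. From it we take the unicorn
arcs, which describe Hatcher's surgery \cite{Hatcher}, the path that they form,
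and the surgery at a first intersection point. The new step is
Lemma~\ref{lem:sum}: if $c$ is a unicorn arc of $x_0$ and $x_n$, then every path
$x_0,\dots,x_n$ satisfies
\[
\sum_{0<t<n}2^{-d(c,x_t)}\ \ge\ \frac12 .
\]
A geodesic segment far from $c$ contributes very little to such a sum, and
hyperbolicity follows at once. This replaces four steps of \cite{HPW}: the lemma
on centres of unicorn triangles, the invariance of unicorn paths under taking
subpaths (with its analysis of half-bigons), the logarithmic estimate, and the
farthest-point argument. Later proofs for related graphs either follow the
farthest-point scheme, as in \cite{KK}, or quote the hyperbolicity criterion of
\cite{MS,Bowditch}, as in \cite{PS}; that criterion is not needed here, and
gives larger constants. Our inequality is modelled on Kraft's inequality for
binary trees \cite{Kraft}, and is a relative of Frink's chain lemma
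\cite{Frink}. The weights are those of Floyd \cite{Floyd}, and the estimate for
distant segments is Karlsson's \cite{Karlsson}.

\medskip
\noindent{\em Infinite diameter.}
The usual argument, due to Kobayashi \cite{Kobayashi} and Luo (see \cite{MM}),
and applied to these graphs by Aramayona--Valdez \cite{AV}, takes limits of
curves or arcs converging to a filling lamination. We keep the idea of taking
limits, but need no laminations or pseudo-Anosov maps. Instead we gain one unit
of distance at a time, as Bavard does with her nested tubes \cite{Bavard}. Each
step is a high power of a Dehn twist, a familiar source of distant curves;
compare \cite{Hempel}.

\medskip
Section~\ref{sec:metric} fixes our conventions on metric graphs and records one
estimate. Section~\ref{sec:arcs} collects the standard facts about arcs and
curves that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

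\section{Preliminaries on metric graphs}\label{sec:metric}

\subsection{Hyperbolicity}
Edges have length $1$, and $d$ denotes the path metric. A {\em path} is a finite
sequence of vertices in which consecutive terms are equal or adjacent. We call
geodesics in a graph {\em segments}, and keep the word ``geodesic'' for surfaces.
As in \cite{AFP}, a connected graph is {\em $\delta$-hyperbolic} if for every
triangle of segments there is a point within distance $\delta$ of all three
sides. The corners of the triangle need not be vertices.

\subsection{Distant segments}

\begin{lemma}\label{lem:far}
If every vertex of a segment $\sigma$ is at distance at least $6$ from a vertex
$c$, then the sum of $2^{-d(c,x)}$ over the vertices $x$ of $\sigma$ is less than
$1/4$.
\end{lemma}

\begin{proof}
Let $N_r$ be the number of vertices of $\sigma$ within distance $r$ of $c$. Any
two of them are at most $2r$ apart along $\sigma$, so $N_r\le 2r+1$. Since
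$2^{-k}=\sum_{r\ge k}2^{-r-1}$, the sum equals
\[
\sum_{r\ge6}N_r\,2^{-r-1}\ \le\ \sum_{r\ge6}(2r+1)\,2^{-r-1}\ =\ \frac{15}{64}.
\qedhere
\]
\end{proof}

\section{Arcs and curves}\label{sec:arcs}

From now on $\Sigma$ and $P$ are as in Theorem~\ref{thm:main}. We regard
punctures as removed from $\Sigma$, so that each point of $P$ is an end with a
once-punctured disc as a neighbourhood. Choose a complex structure on
$\Sigma\cup P$. Uniformizing its restriction to $\Sigma$ gives a complete
hyperbolic metric with a cusp at each point of $P$. We use the upper half-plane
as universal cover. Two geodesics {\em cross} if they meet transversely.

\subsection{Geodesic representatives}
The following is standard; see \cite[Section 1.2 and Lemma 2.9]{FM} and
\cite[Chapter 2]{CB}. Each assertion involves finitely many arcs or curves, and
so takes place in a subsurface of finite type.

\begin{fact}\label{fact:geod}
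\leavevmode
\begin{enumerate}
\item A simple arc with ends in $P$ is nontrivial if and only if its lifts have
two distinct endpoints at infinity. It is then isotopic to a unique geodesic. Two
distinct vertices of $\CA(\Sigma,P)$ are adjacent if and only if their geodesics
are disjoint.
\item Two intersecting, transverse simple closed curves can be carried to closed
geodesics by one isotopy of $\Sigma$ if and only if no component of their
complement is a bigon (a disc bounded by one subarc of each).
\end{enumerate}
\end{fact}

We identify each vertex with its geodesic. Distinct vertices are disjoint far out
in the cusps, so they meet in finitely many points. A {\em half} of an arc is the
closed subarc running from one of its ends to an interior point.

\begin{fact}\label{fact:push}
If the intersection of two nontrivial, simple, piecewise geodesic arcs is a
common half, or the union of two disjoint common halves, then their classes are
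equal or adjacent.
\end{fact}

Indeed, push the first arc slightly off each common half, towards the side on
which it leaves the second arc.

\subsection{Limits of geodesics}
For complete geodesics of $\Sigma$, write $g_m\to g$ if some lifts of the $g_m$
converge to a lift of $g$. Limits need not be unique. Two lifts cross when their
endpoints are linked, which is an open condition. Hence:

\begin{fact}\label{fact:open}
If $g_m\to g$ and $h_m\to h$, and no $g_m$ crosses the corresponding $h_m$, then
$g$ does not cross $h$.
\end{fact}

Let $T_\alpha$ be the Dehn twist about a simple closed geodesic $\alpha$. If $x$
is a vertex or a simple closed geodesic, $T_\alpha^m(x)$ denotes the geodesic
isotopic to the image of $x$. It is well known that these geodesics spiral onto
$\alpha$; we recall why.

\begin{fact}\label{fact:twist}
If $x$ crosses $\alpha$, then $T_\alpha^m(x)\to\alpha$ as $m\to\infty$.
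\end{fact}

\begin{proof}
Take the twist to be smooth and supported in a thin collar of $\alpha$. Its lifts
are bi-Lipschitz, so they extend to the circle at infinity. Lift $\alpha$ to the
imaginary axis, and consider the two regions between lifted collars that adjoin
the collar of this axis. Some lift $\widetilde T$ is the identity on the left
region, and agrees on the right region with a generator $z\mapsto\lambda z$ of
the stabilizer of the axis. Distinct lifts of $\alpha$ share no endpoint, so the
two regions have ideal points $s<0$ and $t>0$ respectively. Thus $\widetilde T$
fixes every $\lambda^ks$, and sends every $\lambda^kt$ to $\lambda^{k+1}t$.

Let $u<0<v$ be the endpoints of a lift of $x$. By monotonicity,
$\widetilde T^m(u)$ and $\lambda^{-m}\widetilde T^m(v)$ stay bounded away from
$0$ and $\infty$. After applying $z\mapsto\lambda^{-\lfloor m/2\rfloor}z$, one of
the endpoints $\widetilde T^m(u),\widetilde T^m(v)$ therefore tends to $0$ and
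the other to $\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent{\it Unicorn arcs.}
Orient every vertex once and for all, so that it has {\em initial} halves.
Following \cite{HPW}, a {\em unicorn} of two distinct vertices $a,b$ is an arc
$a'\cup b'$, where $a'$ and $b'$ are initial halves of $a$ and $b$ that end at
the same point and are otherwise disjoint. A unicorn lifts to two geodesic rays
leaving one point in different directions. It is therefore nontrivial, and
determines a vertex. Distances to a unicorn refer to this vertex, whereas
intersections with it refer to the arc $a'\cup b'$ itself.

\begin{lemma}[\cite{Hatcher,HPW}]\label{lem:path}
Any two vertices $a,b$ are joined by a path whose interior terms are unicorns of
$a,b$.
\end{lemma}

\begin{proof}
We may assume that $a$ and $b$ cross. Let $z_1$ be the first point of $b$ that
lies on $a$. Given $z_i$, let $a_i$ and $b_i$ be the initial halves ending at
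$z_i$, and let $z_{i+1}$ be the next point of $b$ that lies on $a_i$, if there is
one. The process stops at some $z_k$. By induction $a_i\cap b_i=\{z_i\}$, so
$c_i=a_i\cup b_i$ is a unicorn. Moreover
\[
a\cap c_1=a_1,\qquad c_i\cap c_{i+1}=a_{i+1}\sqcup b_i,\qquad c_k\cap b=b_k .
\]
By Fact~\ref{fact:push}, the sequence $a,c_1,\dots,c_k,b$ is a path.
\end{proof}

The next lemma is the heart of the proof of hyperbolicity.

\begin{lemma}\label{lem:sum}
If $x_0,\dots,x_n$ is a path and $c$ is a unicorn of $x_0,x_n$, then
\[
\sum_{0<t<n}2^{-d(c,x_t)}\ \ge\ \frac12 .
\]
\end{lemma}

\begin{proof}
We use induction on $n$. As $x_0$ and $x_n$ cross, $n\ge2$. If an interior term
equals $x_0$ or $x_n$, we pass to a shorter path. If an interior term misses $c$,
it alone contributes at least $1/2$. So assume that neither happens, and for
$0<t<n$ let $w_t$ be the first point of $x_t$ that lies on $c$.

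Write $c=a'\cup b'$, with $a'\subset x_0$ and $b'\subset x_n$. Since $x_1$ misses
$x_0$ and $x_{n-1}$ misses $x_n$, we have $w_1\notin a'$ and $w_{n-1}\in a'$.
Hence there is a $k$ with $1\le k\le n-2$ such that
\[
w_k\in b'\qquad\text{and}\qquad w_{k+1}\in a' .
\]
The initial halves of $x_0$ and $x_{k+1}$ ending at $w_{k+1}$ form a unicorn
$c'$, which meets $c$ exactly in the first of these halves. So $d(c,c')\le1$ by
Fact~\ref{fact:push}. In the same way, $w_k$ gives a unicorn $c''$ of $x_k,x_n$
with $d(c,c'')\le1$. Applying the induction hypothesis to $x_0,\dots,x_{k+1}$ and
to $x_k,\dots,x_n$, we get
\[
\sum_{0<t<n}2^{-d(c,x_t)}\ \ge\
\frac12\sum_{0<t\le k}2^{-d(c',x_t)}+\frac12\sum_{k<t<n}2^{-d(c'',x_t)}
\ \ge\ \frac14+\frac14 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:near}
Let $[A,C]$ and $[C,B]$ be segments in $\CA(\Sigma,P)$, and let $a,b$ be vertices
nearest to $A,B$. Then every unicorn of $a,b$ is within distance $5$ of
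$[A,C]\cup[C,B]$.
\end{corollary}

\begin{proof}
List $a$, then the vertices of $[A,C]$ and of $[C,B]$ in order, then $b$. This is
a path. If all its interior terms were at distance at least $6$ from a unicorn of
$a,b$, then by Lemma~\ref{lem:far} the sum in Lemma~\ref{lem:sum} would be less
than $1/4+1/4$.
\end{proof}

\medskip
\noindent{\it Curves surrounding $P$.}
Say that two crossing simple closed geodesics $\alpha,\beta$ {\em surround} $P$
if, for each $p\in P$, some loop in $\alpha\cup\beta$ is freely homotopic to a
small loop around $p$.

\begin{lemma}\label{lem:surround}
There is a pair $\alpha,\beta$ surrounding $P$. For any such pair:
\begin{enumerate}
\item $\alpha$ and $T_\alpha^m(\beta)$ surround $P$, for every $m$;
\item every complete geodesic with an end in $P$ crosses $\alpha$ or $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=|P|$. Being of infinite type, $\Sigma\cup P$ has a compact connected
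subsurface of Euler characteristic at most $-r$, with $P$ in its interior and no
null-homotopic boundary curve. Cutting it along nonseparating curves, we obtain
such a subsurface $Y$ that is a sphere with at least $r+2$ holes.

On a sphere, draw the equator and a curve that oscillates about it, crossing it
$2r$ times. They cut the sphere into $2r+2$ discs. Put one marked point in each
of $r$ discs, distribute the holes so that each remaining disc gets at least one,
and identify the result with $(Y,P)$. The two curves then have no complementary
disc in $\Sigma$. Their geodesics surround $P$, by Fact~\ref{fact:geod}(ii).

Part (i) also follows from Fact~\ref{fact:geod}(ii), since the twist is a
homeomorphism preserving $\alpha$ and fixing a neighbourhood of $P$. For (ii),
lift the geodesic to a vertical line, with the end in question at $\infty$. The
corresponding loop in $\alpha\cup\beta$ lifts to a path invariant under a
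horizontal translation, and such a path meets every vertical line.
\end{proof}

Fix a vertex $o$, for instance a loop from a point of $P$ around one hole of $Y$.
Let $L_n$ be the set of all limits of sequences of vertices within distance $n$
of $o$. It is closed under limits and contained in $L_{n+1}$. Also $L_0=\{o\}$,
because $o$ is properly embedded.

\begin{lemma}\label{lem:step}
If $\alpha,\beta$ surround $P$ and $\alpha\notin L_n$, then
$T_\alpha^m(\beta)\notin L_{n+1}$ for some $m$.
\end{lemma}

\begin{proof}
We first claim that for every $g\in L_{n+1}$ there is a geodesic in $L_n$ that
has an end in $P$ and does not cross $g$. Write $x_i\to g$ with
$d(o,x_i)\le n+1$, and choose $y_i$ equal or adjacent to $x_i$ with
$d(o,y_i)\le n$. After passing to a subsequence, all the $y_i$ start at the same
point of $P$. They then lift to vertical lines with bounded real parts, so a
further subsequence converges to a geodesic with an end in $P$. This geodesic
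lies in $L_n$, and does not cross $g$ by Fact~\ref{fact:open}.

Now suppose that $\beta_m=T_\alpha^m(\beta)$ lies in $L_{n+1}$ for every $m$. Let
$\rho_m\in L_n$ be given by the claim for $g=\beta_m$. By
Lemma~\ref{lem:surround}, $\rho_m$ crosses $\alpha$. As $\alpha$ is compact, a
subsequence of the $\rho_m$ converges to some $\rho\in L_n$ that meets $\alpha$.
But $\beta_m\to\alpha$ by Fact~\ref{fact:twist}, so $\rho$ does not cross
$\alpha$, by Fact~\ref{fact:open}. Hence $\alpha=\rho\in L_n$, a contradiction.
\end{proof}

It remains to assemble the lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The graph is connected by Lemma~\ref{lem:path}.

We turn to the diameter. The set $L_0$ contains no closed geodesic. By
Lemmas~\ref{lem:surround} and~\ref{lem:step} and induction, for every $n$ there
is a pair surrounding $P$ with one curve outside $L_n$. One more application of
Lemma~\ref{lem:step} gives a pair with both curves outside $L_n$. The arc $o$
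crosses one of them, say $\alpha$, and so $T_\alpha^m(o)\to\alpha$. Since
$\alpha\notin L_n$, some vertex $T_\alpha^m(o)$ is at distance greater than $n$
from $o$. Thus the diameter is infinite.

Finally, consider a triangle with sides $[A,B]$, $[A,C]$ and $[C,B]$. Let $a,b$
be vertices nearest to $A,B$, and let $a=c_0,\dots,c_k=b$ be the path of
Lemma~\ref{lem:path}. Every $c_i$ is within distance $5$ of $[A,C]\cup[C,B]$, and
also within distance $5$ of $[A,B]$. This is clear for $a$ and $b$; for the
unicorns it is Corollary~\ref{cor:near}, applied the second time with $C=B$. Let
$i$ be the largest index such that $c_i$ is within distance $5$ of $[A,C]$; there
is one, as $c_0=a$. Either $c_i=b$, or $c_{i+1}$ is within distance $5$ of
$[C,B]$. In both cases $c_i$ is within distance $6$ of all three sides.
\end{proof}

\begin{remark}
Connectedness and hyperbolicity did not use that $\Sigma$ has infinite type, so
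the constant $6$ holds for punctured hyperbolic surfaces of finite type as well.
\end{remark}

\end{document}
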